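\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pblm}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{ex}{\textbf{Example}}
\newtheorem{rmk}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\bs}{\backslash}
\newcommand{\Cc}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Hb}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbf T}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}

\title[The optimal Tomas-Stein constant]{The optimal Tomas-Stein constant on convex cocompact hyperbolic manifolds}
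\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the high energy asymptotics of the $L^p\to L^{p'}$ norm of the spectral measure, $1\le p<2$, on every convex cocompact hyperbolic manifold of infinite volume, with no condition on the dimension or the limit set. To leading order, this norm is the largest of the corresponding norms on the hyperbolic cylinders around the closed geodesics. Below the Tomas-Stein exponent, the leading constant is the sharp Euclidean one. From that exponent on, its size is governed by the shortest closed geodesic.
\end{abstract}

\maketitle

\section{Introduction}
In terms of the spectral measure of the Laplacian in $\R^d$, the theorem of Tomas and Stein \cite{T,St} says that
$$\T_p:=\left\|dE_{\sqrt{\Delta_{\R^d}}}(1)\right\|_{L^p(\R^d)\to L^{p'}(\R^d)}<\infty\quad\text{for }1\le p\le p_c:=\frac{2(d+1)}{d+3}.$$
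Up to a factor $(2\pi)^{-d}$, $\T_p$ is the square of the best constant for restricting the Fourier transform to the unit sphere. See Christ-Shao \cite{CS} and Frank-Lieb-Sabin \cite{FLS} for its extremizers, and Foschi \cite{F} for its value when $d=3$ and $p=4/3$. By scaling, the norm at energy $\la$ is exactly $\T_p\la^{d(1/p-1/p')-1}$. A curved manifold has no such scaling, which leads to the following question.

\begin{pblm}[The optimal restriction constant]\label{pblm}
How does the $L^p\to L^{p'}$ norm of the spectral measure of a manifold behave as $\la\to\infty$? Which features of the geometry enter its leading term?
\end{pblm}

Earlier work concerns the order of magnitude. Without trapping, it was found by Guillarmou-Hassell-Sikora \cite{GHS} for asymptotically conic manifolds and by Chen-Hassell \cite{CH} for asymptotically hyperbolic ones. Han \cite[Theorem 2]{Ha} obtained it on convex cocompact quotients of $\Hb^{n+1}$ whose limit set has dimension less than $n/2$. His constant comes from a Poincar\'e series, which diverges beyond that threshold. After the work of Anker-Germain-L\'eger \cite{AGL}, Huang-Sogge-Tao-Zhang \cite{HSTZ} removed this hypothesis for surfaces, using the resolvent bound of Bourgain-Dyatlov \cite{BDy}. In higher dimensions, Cohen's uncertainty principle \cite{C} gives such a resolvent bound for limit sets that are porous on lines, which excludes those containing a circle. None of these results identifies the constant. We address Problem \ref{pblm} on all convex cocompact hyperbolic manifolds.

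\subsection*{Geometric setting}
Write $\Hb=\Hb^{n+1}$, so that $d=n+1$. Let $\Gamma$ be a nontrivial, torsion-free, convex cocompact group of orientation preserving isometries such that $\M=\Gamma\bs\Hb$ has infinite volume. Its limit set $\Lambda$ has dimension $\delta_\Gamma<n$. We denote by $\ell_0$ the length of the shortest closed geodesic of $\M$.

\begin{ex}
A primitive element $\gamma\in\Gamma$ defines a closed geodesic of $\M$ and a hyperbolic cylinder $Y_\gamma=\langle\gamma\rangle\bs\Hb$. This cylinder depends only on the length and the holonomy of the geodesic.
\end{ex}

For a quotient $X$ of $\Hb$, let $P_X=(\Delta_X-n^2/4)_+^{1/2}$. Fix $1\le p<2$, put $q=p'$ and $q_c=p_c'=2(n+2)/n$, and set
$$N_X(\la)=\left\|dE_{P_X}(\la)\right\|_{L^p(X)\to L^q(X)},\qquad\mu=\mu(q)=\max\left\{\frac n2-\frac{n+1}q,\ \frac n2\left(\frac12-\frac1q\right)\right\}.$$
In this notation, Han's theorem is the bound $N_\M(\la)\le C\la^{2\mu}$ for $\la\ge1$ when $\delta_\Gamma<n/2$. Our main result is the following.

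\begin{thm}[Asymptotics of the optimal constant]\label{thm:main}
Let $\M$ be as above, with arbitrary $n\ge1$ and $\delta_\Gamma$. As $\la\to\infty$,
\begin{enumerate}[(i).]
\item $\displaystyle N_\M(\la)=(1+o(1))\sup_{\gamma\text{ primitive}}N_{Y_\gamma}(\la)$ for every $1\le p<2$;
\item $N_\M(\la)=(1+o(1))\,\T_p\,\la^{2\mu}$ for $1\le p<p_c$.
\end{enumerate}
\end{thm}

Thus the leading term sees the closed geodesics one at a time, however many there are. For $p\ge p_c$ it does see them.

\begin{cor}[Dependence on the manifold]\label{cor}
The bound $N_\M(\la)\le C\la^{2\mu}$ holds for all $\la\ge1$ and $1\le p<2$. If $p_c\le p<2$, then there is $C_0$, depending only on $n$ and $p$, such that
$$C_0^{-1}\max\{1,\ell_0^{-1}\}^{\frac2p-1}\le\limsup_{\la\to\infty}\la^{-2\mu}N_\M(\la)\le C_0\max\{1,\ell_0^{-1}\}^{\frac2p-1}.$$
\end{cor}

The proof starts from an expansion of the spectral measure. For even $\beta\in C_0^\infty(\R)$, put
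$$S[\beta]=\frac1\pi\int\beta(t)\cos(t\la)\cos\left(t\sqrt{\Delta-n^2/4}\right)dt.$$
Fix an even $\varphi\in C_0^\infty((-1,1))$ with $\sum_{j\in\Z}\varphi(\cdot-j)=1$, and let $S_R=S[\sum_{|j|\le R}\varphi(\cdot-j)]$. The kernel of $S_R$ is a finite sum over the geodesics of length at most $R+1$ that join its two arguments.

\begin{thm}[Expansion over geodesics]\label{thm:exp}
For $1\le p<2$ there are $C,c>0$ such that, for large $\la$ and all integers $1\le R\le\frac12\log\la$,
$$\left\|dE_{P_\M}(\la)-S_R\right\|_{L^p(\M)\to L^q(\M)}\le Ce^{-cR}\la^{2\mu}.$$
\end{thm}

\begin{rmk}[Scope]
Corollary \ref{cor} shows that the critical dimension sought in \cite[Remark 4]{Ha} is $n$. For $p\ge p_c$, Theorem \ref{thm:main} reduces Problem \ref{pblm} to cylinders. We do not evaluate $N_{Y_\gamma}$ in closed form, and we obtain no rate for the $o(1)$.
\end{rmk}

\begin{rmk}[Sources of the method]
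Section \ref{sec:eis} proves a bound on Eisenstein series that replaces the resolvent estimate. It follows the principle of Dyatlov-Zahl \cite{DyZ} and Bourgain-Dyatlov \cite{BDy} that a distribution and its image under the intertwining operator cannot both live on $\Lambda$. Ratner's theorem was used for a related purpose by Kim-Miller \cite{KM}. In Section \ref{sec:exp}, the decomposition of the wave group up to logarithmic times is as in Huang-Sogge \cite{HS}, but we estimate the pieces by decoupling. Section \ref{sec:main} is a concentration-compactness argument, in the spirit of \cite{CS,FLS}, based on the Kakeya-Nikodym estimate of Blair-Sogge \cite{BS}.
\end{rmk}

\section{Bounds on the Eisenstein series}\label{sec:eis}
Put $h=1/\la$. A quantity is \emph{negligible} if it is $O(\la^{-k})$ for all $k$. The letter $c$ denotes small positive constants, and $Z(r)$ is the $r$-neighborhood of a set $Z$. We use the semiclassical calculus as in \cite{Z}. Let $\Omega=\partial\Hb\setminus\Lambda$, let $\Cc$ be the convex hull of $\Lambda$, and fix $\alpha\in(\delta_\Gamma,n)$. By Sullivan \cite{Su}, for $z,w\in\Cc$ and $r\le s$,
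\begin{equation}\label{eq:count}
\#\left(\Gamma z\cap B(w,L)\right)\lesssim e^{\alpha L}\quad\text{and}\quad|\Lambda(r)\cap B(x,s)|\lesssim r^n(s/r)^\alpha.
\end{equation}

\subsection{The Poisson transform}
The ball model centered at $o\in\Hb$ gives a metric and a probability measure $\sigma_o$ on $\partial\Hb$. We say that these are \emph{seen from $o$}. A cap whose distance to $\Lambda$ exceeds its radius has a nearest point projection to $\Cc$ of bounded diameter. Hence
\begin{equation}\label{eq:mult}
\text{such a cap meets only $O(1)$ of its $\Gamma$-translates, uniformly in $o$.}
\end{equation}
Let $e^{b_o(z,x)}=(1-|z|^2)/|z-x|^2$ and
$$\Pc\psi(z)=\Pc_\la\psi(z)=c_\la\int_{\partial\Hb}e^{(n/2+i\la)b_o(z,x)}\psi(x)\,d\sigma_o(x).$$
Here $c_\la^2\asymp\la^n$ is the Plancherel density, and $c_\tau/c_\la=1+O(|\tau-\la|/\la)$ for $\tau\asymp\la$. A change of $o$ multiplies $\psi$ by a power of the Poisson kernel and preserves its $L^2$ norm. So $L^2(\partial\Hb)$ carries a unitary representation $\pi$ of the isometry group, which $\Pc$ intertwines with translations. We recall five known facts.

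\smallskip
(F1) $dE_{P_\Hb}(\la)=\Pc\Pc^\star$ \cite{He}, and $\|\Pc\|_{L^2\to L^q(\Hb)}\lesssim\la^{\mu(q)}$ for all $q>2$ \cite{CH}. Locally, Sogge's estimate \cite{So,KTZ} gives, for some $k_0=k_0(n)$,
\begin{equation}\label{eq:sogge}
\|v\|_{L^q(B(z,1))}\lesssim\la^\mu\sum_{k\le k_0}\|(h(\Delta-\la^2))^kv\|_{L^2(B(z,2))}.
\end{equation}

(F2) $\Pc$ is a semiclassical Fourier integral operator. Identify the geodesic through $z$ that ends at $x$ with the covector $-d_xb_o(z,x)$. If $a$ is a compactly supported symbol on $T^*\Hb$, or a function in $C_0^\infty(\Hb)$, then $\Pc^\star\Op(a)\Pc$ is a compactly microlocalized pseudodifferential operator. Its principal symbol is a constant times the integral of $a$ along the geodesic. In particular, $\Pc:L^2\to L^2_{\rm loc}$ is uniformly bounded. By ellipticity, any $\psi$ microlocalized in a fixed compact set equals $\Pc^\star f$ up to a negligible smooth error, with $f$ supported in a fixed ball and $\|f\|_2\lesssim\|\psi\|_2$.

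(F3) In the upper half space, the kernel of $\Pc$ is a multiple of $(t/(t^2+|x-y|^2))^{n/2+i\la}$, where $z=(y,t)$. The covector $(x,\xi)$ is the geodesic from $x-2\xi/|\xi|^2$ to $x$. The Fourier transform in $y$ shows that if $\Pc\phi$ is real, then $\bar\phi=\mathcal J\phi$, where $\mathcal J$ is a unimodular constant times $|hD|^{2i\la}$.

(F4) By Bunke-Olbrich \cite{BO}, each $L^2$ section $g$ on $\Gamma\bs\Omega$ extends to a $\Gamma$-invariant distribution $\ext g$ on $\partial\Hb$. The map $\ext$ is continuous and depends continuously on $\la>0$. Moreover,
$$dE_{P_\M}(\la)=EE^\star,\qquad E=\Pc\circ\ext.$$
For $\psi\in C_0^\infty(\Omega)$ we have $\ext^\star\psi=\sum_{\gamma\in\Gamma}\pi(\gamma)\psi$.

(F5) There is $N=N(n)>n$ such that, if $\Pc\phi$ is bounded, then $\phi$ is bounded in $H^{-N}$ seen from $o$, uniformly in $o$. This follows by testing the eigenvalue equation against a function on the boundary and integrating the resulting ODE in the normal variable; see \cite{BaS}.

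\smallskip
Let $\F$ be a Dirichlet domain centered at $o$, and let $\chi_\F\in C_0^\infty(\Omega)$ equal $1$ near $\overline\F\cap\partial\Hb$. For $z\in\F$ and $x\in\supp(1-\chi_\F)$, we have $e^{b_o(z,x)}\lesssim e^{-d(o,z)}$, and the $x$-derivatives of $b_o$ are bounded. So for $\phi=\ext g$,
\begin{equation}\label{eq:far}
Eg=\Pc(\chi_\F\phi)+O_\la\left(e^{-nd(o,z)/2}\right)\|g\|_2\quad\text{on }\F.
\end{equation}
Hence $Eg$ is bounded, and $N_\M(\la)$ is locally bounded in $\la>0$. We write $H_h^s(o)$ for the semiclassical Sobolev space seen from $o$.

\begin{prop}\label{prop:eis}
For every $\ve>0$ and large $\la$, we have $\sup_{o\in\Hb}\|\ext g\|_{H_h^{-N}(o)}\le C_\ve\la^\ve\|g\|_2$.
\end{prop}

The rest of this section proves the proposition.

\subsection{The semiclassical measure}
Let $\phi=\ext g$ and $u=\Pc\phi$, and let $m$ be the supremum above, which is finite by (F5). We claim that
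\begin{equation}\label{eq:m}
m\lesssim\sup_o\|u\|_{L^2(B(o,1))}.
\end{equation}
Split a unit vector of $H_h^N(o)$ into pieces of frequency $\lesssim2^k\la$ and norm $\lesssim2^{-kN}$, $k\ge0$. Cut the $k$-th piece into $O(2^{nk})$ caps of radius $2^{-k}$. Seen from the point at distance $k\log2$ above its cap, each part is microlocalized in a fixed compact set. By (F2), its pairing with $\phi$ is $\lesssim2^{-kN}(\sup_o\|u\|_{L^2(B(o,1))}+\la^{-1}m)$. Summing proves \eqref{eq:m}.

Suppose that the proposition fails. Since $dE_{P_\M}(\la)$ has a real kernel, $\bar u=Eg'$ with $\|g'\|_2=\|g\|_2$, so we may take $u$ real. Then there are $\ve_0>0$ and a sequence $\la\to\infty$ along which
$$m=1\quad\text{and}\quad\|g\|_2\le\la^{-\ve_0}.$$
We pass to subsequences without comment. By \eqref{eq:m}, there are points $o_\la$ with $\|u\|_{L^2(B(o_\la,1))}\gtrsim1$. Seen from $o_\la$, $\phi$ has a semiclassical measure $\omega\ne0$ on the space of geodesics. By (F2), $d\omega\,dt$ is a multiple of the semiclassical measure of $u$. Since $u$ is real, $\omega$ is invariant under reversal of geodesics.

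If $d(o_\la,\Cc)\to\infty$, then $\Lambda$ shrinks to a point as seen from $o_\la$, and $\phi\to0$ in $L^2$ away from that point by \eqref{eq:mult}. Almost every geodesic would then both start and end there, which is impossible. So we may take $o_\la=o$ fixed. Then $\omega$ is $\Gamma$-invariant and supported on geodesics with both endpoints in $\Lambda$. It defines a finite invariant measure of the geodesic flow of $\M$.

\subsection{The estimate away from the limit set}
Let $\Gamma'\subset\Gamma$ be a convex cocompact subgroup with limit set $\Lambda'$. Choose $0\le\zeta\in C_0^\infty(\partial\Hb\setminus\Lambda')$ with $\sum_{\gamma\in\Gamma'}\zeta\circ\gamma=1$ off $\Lambda'$. Put
$$\Gamma'_j=\{\gamma\in\Gamma':j\le d(o,\gamma o)<j+1\},\qquad\zeta_j=\sum_{\gamma\in\Gamma'_j}\zeta\circ\gamma.$$
Then $\zeta_j$ is supported at distance $\asymp e^{-j}$ from $\Lambda'$, and its derivatives of order $k$ are $O(e^{jk})$.

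\begin{lemma}\label{lem:fold}
Let $f$ be supported in a fixed ball $B$, let $j\le2\log\la$, and put $v_j=\zeta\sum_{\gamma\in\Gamma'_j}\Pc^\star(f\circ\gamma^{-1})$. Then, for every $\ve>0$,
$$\langle\phi,\zeta_j\Pc^\star f\rangle=\langle\phi,v_j\rangle\quad\text{and}\quad\|v_j\|_2\lesssim(1+\la^{\ve-1}e^j)^{n/2}\|f\|_2.$$
\end{lemma}
\begin{proof}
The term of $v_j$ indexed by $\gamma$ is $\pi(\gamma)((\zeta\circ\gamma)\Pc^\star f)$. This gives the identity, and shows that the squared norms of the terms sum to $O(\|f\|_2^2)$. We may assume that $j$ is large. For $z\in\gamma B$ and $z'\in\gamma'B$, on $\supp\zeta$ we have
$$|d_xb_o(z,x)-d_xb_o(z',x)|\ge c|z-z'|-Ce^{-j},$$
and the higher derivatives of this difference are $O(|z-z'|)$. Integration by parts shows that two terms have negligible inner product unless $|\gamma o-\gamma'o|\lesssim e^{-j}+\la^{\ve-1}$. For each $\gamma$ there are $O((1+\la^{\ve-1}e^j)^n)$ such $\gamma'$.
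\end{proof}

Take $\Gamma'=\Gamma$, and for fixed $A\ge0$ put $\kappa_A=\sum_{j\le\log\la+A}\zeta_j$. Then $1-\kappa_A$ is supported in $\Lambda(Ce^{-A}h)$. Since $|\langle\phi,v_j\rangle|\lesssim\|g\|_2\|v_j\|_2$, the lemma and (F2) give
\begin{equation}\label{eq:holes}
|\langle\kappa_A\phi,\psi\rangle|\lesssim\la^{-\ve_0/2}\|\psi\|_2\quad\text{for compactly microlocalized }\psi.
\end{equation}
As $\kappa_A\phi$ is bounded in $H_h^{-N}$, it tends to zero in $H_h^{-N-1}$.

\subsection{Concentration on a totally geodesic submanifold}
The next lemma is a variant of Holmgren's theorem and of Beurling's gap theorem. Its proof is the usual subharmonicity argument; compare \cite[Sections 8.5 and 9.6]{Ho}.

\begin{lemma}\label{lem:uc}
Let $G\ne0$ be a tempered distribution on $\R^n$ with $\supp G\ne\R^n$. Then there is a unit vector $\theta$ such that $\dist(t\theta,\supp\widehat G)=o(|t|)$ as $|t|\to\infty$.
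\end{lemma}
\begin{proof}
After a translation, $0\in\supp G$ and some open ball $B(r\theta,r)$ misses $\supp G$. Thus $2r\,y\cdot\theta\le|y|^2$ on $\supp G$. Suppose that $B(t\theta,\nu|t|)$ misses $\supp\widehat G$ for some $\nu\in(0,1)$ and an unbounded sequence of $t$ of one sign. Put $R=|t|$ and $b_0=-\operatorname{sgn}t$. For $|w|\le\ve$, consider the entire function
$$\Phi(s)=G\left(e^{-R|y-w|^2/2+Rs\,y\cdot\theta}\right),\qquad s=a+ib,$$
on the rectangle $-\ve\le a\le r/2$, $|b|\le2$. On $\supp G$, the real part of the exponent is at most $R(8\ve^2-|y|^2/8)$. So $|\Phi|\le Ce^{9\ve^2R}$ on the rectangle. On the Fourier side, the test function is a Gaussian of variance $R$ centered at $-Rb\theta$. So $|\Phi|\le Ce^{(9\ve^2-\nu^2/9)R}$ on the segment $a=-\ve$, $|b-b_0|\le\nu/2$. This segment has harmonic measure at least $c\ve$ from $s=0$, with $c=c(r,\nu)$. Hence
$$|\Phi(0)|\le Ce^{(9\ve^2-c\ve\nu^2/9)R}.$$
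For small $\ve$ this decays exponentially. But $\Phi(0)$ is the convolution of $G$ with $e^{-R|\cdot|^2/2}$ at $w$. So $G=0$ near $0$, a contradiction.
\end{proof}

From now on use the upper half space, with $\infty\in\Omega$. Put $F_x(y)=\phi(x+hy)$ and
$$\|F\|_{(k)}^2=\int\langle y\rangle^{-n-k}|\langle D\rangle^{-N-k}F|^2\,dy,\qquad k=1,2.$$
Sets bounded in the first norm are precompact in the second. The measures $\|F_x\|_{(k)}^2dx$ converge to multiples $\nu_k$ of the projections of $\langle\xi\rangle^{-2N-2k}\omega$ to the $x$-space. By differentiation of measures, the endpoint $x_0$ of $\omega$-almost every geodesic satisfies
$$0<\nu_1(B(x_0,r))\le K\nu_2(B(x_0,r))\quad\text{for some $K$ and all small }r.$$
Fix such an $x_0$, and let $Y=\{\xi\ne0:x_0-2\xi/|\xi|^2\in\Lambda\}$. If $\widehat\psi\in C_0^\infty(\R^n\setminus Y)$ and $r$ is small, then the support property of $\omega$ gives
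$$\int_{B(x_0,r)}|\langle F_x,\psi\rangle|^2\,dx\to0.$$
Also $\int\|(\kappa_A\phi)(x+h\,\cdot)\|_{(1)}^2dx\to0$ for each $A$.

Take a countable dense set of such $\psi$ and all integers $A\ge0$. Pigeonholing in $x$ and a diagonal argument give $x_h\to x_0$ such that $G_h=F_{x_h}/\|F_{x_h}\|_{(2)}$ satisfies
$$\|G_h\|_{(1)}^2\le2K,\qquad\langle G_h,\psi\rangle\to0,\qquad\|\kappa_A(x_h+h\,\cdot)G_h\|_{(1)}\to0.$$
So $G_h\to G\ne0$, and $\supp\widehat G\subset Y$. Moreover, $G$ is supported in a local Hausdorff limit of the sets $(\Lambda-x_h)/h$, which is not $\R^n$ by \eqref{eq:count}. Applying Lemma \ref{lem:uc} and inverting, we find a unit vector $\theta$ with
$$\dist(x_0+s\theta,\Lambda)=o(|s|)\quad\text{as }s\to0.$$

Consider a geodesic from $y_0\in\Lambda$ to $x_0$, and the circle through $y_0$ and $x_0$ that is tangent to $\theta$ at $x_0$. Seen from a point moving along the geodesic towards $x_0$, the distance from this circle to $\Lambda$ tends to zero uniformly. By Poincar\'e recurrence, the endpoints of $\omega$-almost every geodesic therefore lie on a circle contained in $\Lambda$.

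We now use a consequence of Ratner's theorem \cite{R}, proved by Lee-Oh \cite{LO}: every circle in $\Lambda$ lies in a round sphere $\Sigma\subset\Lambda$ whose stabilizer in $\Gamma$ acts cocompactly on the convex hull of $\Sigma$. Such a stabilizer is finitely generated and determines $\Sigma$, so there are countably many such spheres. Hence one of them, of dimension $1\le k\le n-1$, satisfies
\begin{equation}\label{eq:charge}
\omega(\Sigma\times\Sigma)>0.
\end{equation}
If $n=1$, this is already a contradiction.

\subsection{The estimate near a totally geodesic submanifold}
Let $W\subset\R^n$ be a union of unit cubes with $|W\cap B(x,s)|\lesssim s^\alpha$ for $s\ge1$. Du-Zhang \cite[Corollary 1.7]{DuZ} proved that the Fourier extension operator maps $L^2$ to $L^2(W\cap B(x,L))$ with norm $O(L^{\alpha/2n+\ve})$. This is stated for the paraboloid and holds equally for the sphere; see \cite[Theorem 2.8]{DuZ} and \cite[Remark 2.5]{DGOWWZ}. Localize to balls of radius $L=1/r$ and integrate over concentric spheres. Since $\alpha<n$, we get
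\begin{equation}\label{eq:DZ}
\|w\|_{L^2(W)}\lesssim r^c\|w\|_2
\end{equation}
whenever $\widehat w$ is supported within $O(r)$ of a sphere of radius $\asymp1$.

Apply Lemma \ref{lem:fold} to the stabilizer $\Gamma'$ of $\Sigma$. We claim that
\begin{equation}\label{eq:shell}
|\langle\phi,\zeta_j\Pc^\star f\rangle|\lesssim(e^{-cj}+\la^{-c})\|f\|_2\quad\text{for }j\le\tfrac34\log\la.
\end{equation}
Here $\|v_j\|_2\lesssim\|f\|_2$, and we may assume that $j$ is large. The part of $v_j$ near $\infty\in\Omega$ contributes $O(\|g\|_2\|f\|_2)$. The remaining part $v$ is compactly microlocalized. By \eqref{eq:holes} with $A=0$, and since $m=1$,
$$|\langle\phi,v\rangle|\lesssim\la^{-\ve_0/2}\|f\|_2+\sum_{|\beta|\le N}\|(h\partial)^\beta v\|_{L^2(\Lambda(Ch))}.$$
Let $r=\max\{e^{-j},\la^{-1/4}\}$, and cut $v$ smoothly into cubes of side $r$. The function $v$ is a superposition of waves with phase $\la\log(t^2+|x-y|^2)$, where $(y,t)$ is within $O(e^{-j})$ of $\Sigma$ and $x$ stays away from $\Sigma$. So, up to a negligible error, the piece centered at $x_1$ has semiclassical Fourier transform supported within $O(r)$ of
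$$\{2(x_1-y)/|x_1-y|^2:y\in\Sigma\}.$$
This is a $k$-sphere of radius $\asymp1$, and it lies in an $(n-1)$-sphere of the same radius. By \eqref{eq:count}, we may apply \eqref{eq:DZ} to each piece, with $W$ a neighborhood of $h^{-1}\Lambda$. Summing the squares proves \eqref{eq:shell}.

Fix $j_0$ and a real radial $a\in C_0^\infty(\R^n\setminus\{0\})$. Put
$$\eta=1-\sum_{j<j_0}\zeta_j,\qquad\eta_*=1-\sum_{j\le\frac34\log\la}\zeta_j,\qquad w=a(hD)\eta\phi,\qquad w_*=a(hD)\eta_*\phi.$$
By \eqref{eq:shell} and (F2), $\|w-w_*\|_2\le Ce^{-cj_0}+o(1)$. Up to a negligible error, $w_*$ is supported in $\Sigma(Ch^{3/4})$.

On frequencies in $\supp a$, the kernel of $\mathcal J$ is $h^{-n/2}|x-y|^{-2i\la}$ times a smooth amplitude supported where $|x-y|\asymp1$, up to a negligible error. The mixed Hessian of $\log|x-y|$ along $\Sigma\times\Sigma$ is nondegenerate. Freeze the $n-k$ normal coordinates of $x$ and of $y$. H\"ormander's $L^2$ estimate \cite[Section 2.1]{So} bounds the resulting operator by $Ch^{-(n-k)/2}$. Integrating in the normal coordinates gives
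$$|\langle\mathcal Jw_*,\overline{w_*}\rangle|\lesssim h^{-(n-k)/2}h^{3(n-k)/4}\to0.$$
On the other hand, (F3) and Egorov's theorem give
$$\langle\mathcal Jw,\bar w\rangle\to\int a(\xi)^2\,\eta(x)\,\eta\left(x-2\xi/|\xi|^2\right)d\omega\ge\int_{\Sigma\times\Sigma}a^2\,d\omega.$$
So the last integral is $O(e^{-cj_0})$. Since $j_0$ and $a$ are arbitrary, this contradicts \eqref{eq:charge}. Proposition \ref{prop:eis} is proved.\qed

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}
Put $K_j=S_j-S_{j-1}$. It is a function of $P_\M$ whose multiplier is $O(\langle\tau-\la\rangle^{-k})$ for every $k$. For $j\le\log\la$, the finitely many eigenvalues below $n^2/4$ contribute negligibly.

On $\Hb$, the kernel of $\sin(tP_\Hb)/P_\Hb$ at distance $s$ is a multiple of the regularized power $(\cosh t-\cosh s)_+^{-n/2}$; see \cite{LP}. So for $j\ge3$, the kernel of $K_j$ on $\Hb$ satisfies
\begin{equation}\label{eq:kernel}
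K_j=0\text{ if }s>j+1,\qquad|K_j|\lesssim\la^{n/2}e^{-nj/2},\qquad K_j\text{ is negligible if }s\le j-2.
\end{equation}
On a cylinder of length at least $\ell_0$, at most $O(j)$ translates contribute to the kernel. Interpolation with $\|K_j\|_{2\to2}\lesssim1$ gives $\|K_j\|_{p\to q}\lesssim\la^{2\mu}e^{-cj}$ for all $j$. Hence
\begin{equation}\label{eq:cyl}
\|dE_{P_Y}(\la)-S_R\|_{p\to q}\lesssim e^{-cR}\la^{2\mu},\quad\text{uniformly over the cylinders }Y=Y_\gamma.
\end{equation}

Partition $\M$ into cells of diameter at most $1$, with each unit ball meeting boundedly many cells. Let $\ell^sL^p$ be the associated mixed norm space. By \eqref{eq:sogge},
\begin{equation}\label{eq:l2}
\|K_j\|_{\ell^2L^p\to\ell^2L^q}\lesssim\la^{2\mu}.
\end{equation}
The space $L^p$ lies between $\ell^1L^p$ and $\ell^2L^p$. So a gain in the $\ell^1L^p\to\ell^\infty L^q$ norm, that is, between two single cells, yields a global gain by interpolation. We lift the two cells into balls $B(o,1)$ and $B(o',1)$. All estimates below are uniform in $o,o'\in\Hb$.

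\subsection{Decoupling}
\begin{lemma}\label{lem:dec}
Let $\ve>0$ and $\la^{\ve-1/2}\le r\le1$. Let $\psi_\theta$ be supported in boundedly overlapping caps $\theta$ of radius $r$, seen from $o$. Then, up to a negligible multiple of $\sum\|\psi_\theta\|_1$,
$$\Big\|\sum_\theta\Pc\psi_\theta\Big\|_{L^{q_c}(B(o,1))}\le C_\ve r^{-\ve}\Big(\sum_\theta\|\Pc\psi_\theta\|^2_{L^{q_c}(B(o,2))}\Big)^{1/2}.$$
\end{lemma}
\begin{proof}
In the hyperboloid model $\Hb\subset\R^{n+2}$, the function $e^{-b_o(z,x)}$ is the Minkowski product of $z$ with the null vector $(1,x)$. So $\Pc\psi_\theta$ extends to a function on the forward cone that is homogeneous of degree $-n/2-i\la$. Multiply it by a cutoff equal to $1$ near $B(o,1)$ and supported in the cone over $B(o,2)$. Up to a negligible error, its Fourier transform is then supported within $\la^\ve$ of the sector over $\theta$ of the light cone, at frequencies $\asymp\la$. Since $\la^\ve\le\la r^2$, we can apply the $\ell^2$ decoupling theorem for the cone \cite[Theorem 1.2]{BDe}. In $\R^{n+2}$ it holds at the exponent $2(n+2)/n=q_c$ with constant $C_\ve r^{-\ve}$. Homogeneity converts the norms on $\R^{n+2}$ into norms on $\Hb$.
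\end{proof}

\begin{lemma}\label{lem:thin}
Fix $\ve_2>0$. Suppose that $\sigma_o(Z\cap\theta)\le\la^{-\ve_2}\sigma_o(\theta)$ for every cap $\theta$ of radius $\la^{-1/2}$. Then, for $f$ supported in $B(o,1)$,
$$\|\Pc^\star f\|_{L^2(Z)}\lesssim\la^{\mu-c}\|f\|_p.$$
\end{lemma}
\begin{proof}
We prove the dual bound for $\psi$ supported in $Z$. For $q=\infty$ it is the Cauchy-Schwarz inequality. For $q=q_c$, use Lemma \ref{lem:dec} with $r=\la^{\ve-1/2}$ and $\ve\ll\ve_2$. On $B(o,2)$,
$$\|\Pc\psi_\theta\|_2\lesssim\|\psi_\theta\|_2,\qquad\|\Pc\psi_\theta\|_\infty\lesssim\la^{n/2}(\la^{-\ve_2}r^n)^{1/2}\|\psi_\theta\|_2.$$
H\"older's inequality gives the claim at $q_c$. The other exponents follow by interpolation with $q=2$ and $q=\infty$.
\end{proof}

\subsection{The estimate for $j\le J$}
Let $\ve_1=1/(10n+20)$ and $J=\lfloor(\frac12+\ve_1)\log\la\rfloor$. We show that
\begin{equation}\label{eq:Kj}
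\|K_j\|_{p\to q}\lesssim e^{-cj}\la^{2\mu}\quad\text{for }j\le J.
\end{equation}
We have $\|K_j\|_{2\to2}\lesssim1$ and $\|K_j\|_{1\to\infty}\lesssim\la^{n/2}e^{nj/2}\le\la^{0.8n}$. So it suffices to treat $q=q_c$, large $j$, and a pair of cells.

By \eqref{eq:kernel}, only the $\gamma$ with $|d(o,\gamma o')-j|\le4$ matter. On $\Hb$, $K_j$ is an average of the operators $dE_{P_\Hb}(\tau)$, and only $\tau\asymp\la$ matters. It is thus enough to bound the sum of the kernels $dE_{P_\Hb}(\la)(z,\gamma w)$ over these $\gamma$.

Let $z\in B(o,2)$ and $w\in B(\gamma o',2)$. The integral over $\partial\Hb$ that defines $\Pc\Pc^\star(z,w)$ has two stationary points, the endpoints of the geodesic through $z$ and $w$. The reflection exchanging $z$ and $w$ exchanges these points and conjugates the integrand. Hence, up to negligible errors,
$$dE_{P_\Hb}(\la)(z,w)=W_\gamma(z,w)+W'_\gamma(z,w),\qquad W'_\gamma=\overline{W_\gamma}.$$
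Here $W_\gamma=\Pc\chi_\gamma\Pc^\star$, where $\chi_\gamma$ is a smooth cutoff to a cap of radius $O(e^{-j})$ around the direction of $\gamma o'$, seen from $o$. The operator $W'_\gamma$ is defined in the same way with $o$ and $\gamma o'$ exchanged. Stationary phase gives $|W_\gamma|\lesssim\la^{n/2}e^{-nj/2}$, and $W_\gamma$ is bounded on $L^2_{\rm loc}$ by (F2). So, between these two balls,
\begin{equation}\label{eq:W}
\|W_\gamma\|_{p_c\to q_c}\lesssim\la^{2\mu}e^{-nj/(n+2)}.
\end{equation}

Let $r=\max\{Ce^{-j},\la^{\ve_1-1/2}\}$. Orbit points are $\ell_0$-separated. So we can split our $\gamma$ into $O((re^j)^n)$ families, in each of which the directions of $\gamma o'$ from $o$ are $r$-separated, as are those of $\gamma^{-1}o$ from $o'$. Fix a family, and regard each $W_\gamma$ as acting on functions near $o'$. By Lemma \ref{lem:dec} at $o$,
$$\Big\|\sum W_\gamma f\Big\|_{q_c}\lesssim r^{-\ve_1}\Big(\sum\|W_\gamma f\|_{q_c}^2\Big)^{1/2}=r^{-\ve_1}\sup\Big|\Big\langle f,\sum W_\gamma^\star f_\gamma\Big\rangle\Big|,$$
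where the supremum is over $f_\gamma$ supported in $B(o,2)$ with $\sum\|f_\gamma\|_{p_c}^2\le1$. Since $\overline{W_\gamma}=W'_\gamma$, the conjugate of $W_\gamma^\star f_\gamma$ is the Poisson transform of a function supported in a cap around the direction of $\gamma^{-1}o$. Lemma \ref{lem:dec} at $o'$ therefore bounds the norm of the family by $Cr^{-2\ve_1}\max\|W_\gamma\|$. Finally,
$$r^{-2\ve_1}(re^j)^n\lesssim e^{8n\ve_1j}\quad\text{and}\quad8n\ve_1<n/(n+2).$$
Together with \eqref{eq:W}, this proves \eqref{eq:Kj}.

\subsection{The estimate for the remainder}
It remains to prove
\begin{equation}\label{eq:rem}
\|dE_{P_\M}(\la)-S_J\|_{p\to q}\lesssim\la^{2\mu-c}.
\end{equation}
We first reduce this to a pair of cells. In \eqref{eq:far}, only frequencies $O(\la)$ of $\phi$ affect $\Pc((1-\chi_\F)\phi)$ on $\F$, up to a negligible multiple of $e^{-nd(o,z)/2}$. So Proposition \ref{prop:eis} and (F1) give $\|E\|_{2\to s}\lesssim\la^{\mu(s)+\ve}$ for every $s>2$. Take $s$ close to $2$ and use \eqref{eq:sogge} and \eqref{eq:l2}. Then $dE_{P_\M}(\la)-S_J$ maps $\ell^{s'}L^p$ to $\ell^sL^q$ with norm $O(\la^{2\mu+\ve})$, where $\ve$ is as small as we like. By interpolation, it suffices to prove \eqref{eq:rem} when tested against $f$ and $f'$ of unit $L^p$ norm, supported in $B(o,1)$ and $B(o',1)$.

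Put $J_1=(1+\ve_1)\frac12\log\la$ and $\varrho=e^{-J_1}$. Let $Z_0$ be the closure of the set of directions, seen from $o$, of the points $\gamma o'$ with $d(o,\gamma o')\ge J_1$. It contains $\Lambda$. We claim that $Z=Z_0(2\varrho)$ satisfies the hypothesis of Lemma \ref{lem:thin}.

Let $\bar o$ and $\bar o'$ be the nearest points of $\Cc$ to $o$ and $o'$. The segment $[o,\gamma o']$ stays within a bounded distance of
$$[o,\bar o]\cup\Cc\cup\Gamma[\bar o',o'].$$
Consider the points at distance $J_1$ from $o$ on those segments whose directions lie in a given cap of radius $2\la^{-1/2}$. They lie in a ball of radius $L=\frac12\ve_1\log\la+O(1)$. The projection to $\Cc$ does not increase distances, so \eqref{eq:count} shows that this ball meets $O(e^{\alpha L})$ translates of $[\bar o',o']$. Hence, by \eqref{eq:count} again, the points are covered by $O(Le^{\alpha L})$ unit balls, each with a shadow of radius $O(\varrho)$. So $Z$ has density $O(Le^{(\alpha-n)L})$ in each cap of radius $\la^{-1/2}$, as claimed.

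Choose $\kappa$ supported in $Z$, equal to $1$ on $Z_0(\varrho)$, and smooth at scale $\varrho$. Define $\kappa'$ in the same way with $o$ and $o'$ exchanged. Let $|\tau-\la|\le\la^{1/2}$. The function $\kappa\Pc_\tau^\star f$ is compactly microlocalized. So Proposition \ref{prop:eis}, Lemma \ref{lem:thin} and (F1) give
$$\|\ext^\star(\kappa\Pc_\tau^\star f)\|_2\lesssim\la^{\mu-c},\qquad\|\ext^\star\Pc_\tau^\star f\|_2\lesssim\la^{\mu+\ve},$$
and likewise for $f'$. By (F4),
\begin{equation}\label{eq:Xi}
\langle dE_{P_\M}(\tau)f',f\rangle=c_\tau^2\,\Xi(\tau)+O(\la^{2\mu-c}),
\end{equation}
where
$$\Xi(\tau)=\sum_{\gamma\in\Gamma}\iiint(1-\kappa(x))(1-\kappa'(\gamma^{-1}x))\,e^{(\frac n2+i\tau)b_o(z,x)+(\frac n2-i\tau)b_o(\gamma w,x)}f'(w)\overline{f(z)}\,d\sigma_o(x)\,dw\,dz.$$
The supports of $1-\kappa$ and $1-\kappa'$ are covered by $\la^{O(1)}$ caps as in \eqref{eq:mult}. By the Cauchy-Schwarz inequality, the sum of the absolute integrals is $\la^{O(1)}$.

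If $b_o(\gamma o',x)\ge J_1+C$, then $d(o,\gamma o')\ge J_1$ and the direction of $\gamma o'$ is within $\varrho$ of $x$, so $\kappa(x)=1$. The same argument applies to $\kappa'$. Hence $|b_o(z,x)-b_o(\gamma w,x)|\le J_1+O(1)<J$ on the support of the integrand, and the Fourier transform of $\Xi$ is supported in $(-J,J)$. With $\beta=\sum_{|j|\le J}\varphi(\cdot-j)$, this gives
$$\Xi(\la)=\frac1{2\pi}\int\widehat\beta(\tau-\la)\,\Xi(\tau)\,d\tau.$$
We have $|\widehat\beta(s)|\lesssim J\langle s\rangle^{-k}$ for all $k$, so the range $|\tau-\la|>\la^{1/2}$ is negligible, both here and in the spectral representation of $S_J$. On the remaining range, $c_\tau/c_\la=1+O(\la^{-1/2})$. Using \eqref{eq:Xi} on both sides gives \eqref{eq:rem}. Theorem \ref{thm:exp} follows from \eqref{eq:Kj} and \eqref{eq:rem}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Fix $R$. For $X=\M$, $Y_\gamma$ or $\Hb$, put
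$$Q_X(f,f')=\la^{-2\mu}\langle S_Rf,f'\rangle,\qquad n_X=\sup_{\|f\|_p\le1}Q_X(f,f).$$
The spectral measure is nonnegative, so $N_X$ is the supremum of its quadratic form. By Theorem \ref{thm:exp} and \eqref{eq:cyl}, $|n_X-\la^{-2\mu}N_X(\la)|\lesssim e^{-cR}$, uniformly in $X$. Also $N_\Hb(\la)\gtrsim\la^{2\mu}$, as one sees by applying $\Pc$ to the indicator function of $\partial\Hb$ or of a cap of radius $\la^{-1/2}$. So part (i) follows if we prove, for each fixed $R$, that
\begin{equation}\label{eq:goal}
n_\Hb\le n_\M\quad\text{and}\quad n_\M=\sup_\gamma n_{Y_\gamma}+o(1).
\end{equation}

\subsection{Asymptotic orthogonality}
We consider sequences $f=f_\la$ that are bounded in $L^p$ and supported in a fixed compact set. The weak limit of $|f|^p$ is the \emph{limit measure} of $f$. A measure \emph{charges} a geodesic if its non-atomic part gives it positive mass. If the limit measure is a finite sum of mutually singular measures, a diagonal argument splits $f$ into disjointly supported pieces with these limit measures.

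For $\chi,\chi'\in C_0^\infty(\Hb)$, fact (F2) gives
\begin{equation}\label{eq:xray}
\limsup_{\la\to\infty}\|\chi'\Pc\Pc^\star\chi\|_{2\to2}^2\le\limsup_{\la\to\infty}\|(\Pc^\star\chi^2\Pc)(\Pc^\star\chi'^2\Pc)\|\lesssim\sup_\sigma\int_\sigma\chi^2\int_\sigma\chi'^2,
\end{equation}
where $\chi,\chi'$ are real and $\sigma$ runs over geodesics.

\begin{lemma}\label{lem:KN}
Let $p_c<p<2$. If the limit measure of $f$ on $\Hb$ vanishes on every geodesic, then $\|\Pc^\star f\|_2=o(\la^\mu)$.
\end{lemma}
\begin{proof}
Let $u=\la^{-\mu}\Pc\Pc^\star f$, which is bounded in $L^2_{\rm loc}$. It suffices to show that $u=o(\la^\mu)$ in $L^q_{\rm loc}$. Blair-Sogge \cite[Theorem 1.1]{BS} consider normalized $v$ on a compact manifold with $\|(h^2\Delta-1)^kv\|_2=O(h^k)$ for $k\ge1$. For $q$ slightly below $q_c$, they prove that $\|v\|_q\lesssim\la^\mu\sup_{\mathcal T}\|v\|_{L^2(\mathcal T)}^c$, where $\mathcal T$ runs over the $\la^{-1/2}$-neighborhoods of unit geodesic segments. We apply this to a cutoff of $u$, placed in a compact manifold, and interpolate with $q=2$ and $q=q_c$. (If the cutoff tends to zero in $L^2$, interpolation alone suffices.) So it is enough to show that $\|u\|_{L^2(\mathcal T)}\to0$ whenever $\mathcal T$ converges to a segment of a geodesic $\sigma$.

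Let $\chi$ be a cutoff to a small neighborhood of $\sigma$. The contribution of $\chi f$ is $O(\|\chi f\|_p)$, which is small by hypothesis. On functions supported in our compact set, the operator $1_{\mathcal T}\Pc\Pc^\star(1-\chi)$ has $L^2\to L^2$ norm $o(1)$ by \eqref{eq:xray}. Its $L^{p_c}\to L^2$ norm is $O(\la^{\mu(q_c)})$. So its $L^p\to L^2$ norm is $o(\la^\mu)$.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $1\le p<2$. Suppose that the limit measures $\nu,\nu'$ of $f,f'$ on $\Hb$ have no common atom and charge no common geodesic. Then $Q_\Hb(f,f')\to0$.
\end{lemma}
\begin{proof}
Write $S_R=S[\varphi(\cdot/r)]+T$ with $r$ small. The first operator has kernel supported within distance $r$ of the diagonal. By (F1), its norm is at most $C\la^{2\mu}$ for large $\la$, with $C$ independent of $r$. Cover the supports by boundedly overlapping balls $B_i$ of radius $r$. The contribution of this operator to $\limsup|Q_\Hb(f,f')|$ is at most
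$$C\sum_i\left(\nu(2B_i)\nu'(3B_i)\right)^{1/p}\lesssim\max_i\left(\nu(2B_i)\nu'(3B_i)\right)^{1/p-1/2}.$$
This tends to zero with $r$, since there is no common atom.

Now fix $r$. The kernel of $T$ is $O(\la^{n/2})$, and $T$ is an average of the $dE_{P_\Hb}(\tau)$ with a weight decaying rapidly in $\tau-\la$. Interpolation between $L^1\to L^\infty$, $L^2\to L^2$ and $L^{p_c}\to L^2_{\rm loc}$ gives, on compact sets,
\begin{equation}\label{eq:T}
\|T\|_{p_1\to q}\lesssim\la^{\frac n2(1/p_1-1/q)}
\end{equation}
for $p_1=p$, and also for $p_1$ slightly less than $p$ if $p>1$. For $p<p_c$ this bound is $o(\la^{2\mu})$, and we are done. So let $p\ge p_c$.

Decompose $\nu$ and $\nu'$ into atoms, non-atomic measures on geodesics, and a rest that vanishes on every geodesic. There are countably many parts. Up to an arbitrarily small error, we may treat one part of each measure.

Suppose first that $\nu$ is an atom, or that $\nu$ and $\nu'$ live on different geodesics. Then we can insert cutoffs $\chi,\chi'$ for which the right side of \eqref{eq:xray} is arbitrarily small. Interpolating with the kernel bound gives $\langle Tf,f'\rangle=o(\la^{2\mu})$.

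By symmetry, the remaining case is that $\nu$ vanishes on every geodesic. Split $f=f_1+f_2$, where $f_2$ is the part on which $|f|>H\la^{n/2p}$. By \eqref{eq:T} with $p_1<p$, we have $\|Tf_2\|_q\lesssim H^{-c}\la^{2\mu}$. Next take $p<p_2<2$. The function $\la^{-\frac n2(1/p-1/p_2)}f_1$ has $p_2$-th power bounded by $H^{p_2-p}|f|^p$. Lemma \ref{lem:KN} with exponent $p_2$ therefore gives $\|\Pc_\tau^\star f_1\|_2=o(\la^\mu)$ for bounded $\tau-\la$. By (F1), $\|Tf_1\|_q=o(\la^{2\mu})$. Let $H\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
We first localize. Partition $X$ into cells as in Section \ref{sec:exp}. By \eqref{eq:l2}, $|Q_X(f,f')|\le C_R\|f\|_{\ell^2L^p}\|f'\|_{\ell^2L^p}$. Let $\|f\|_p\le1$ and $\eta>0$. Discarding the cells on which $f$ has $L^p$ norm at most $\eta$ changes $Q_X(f,f)$ by at most $C_R\eta^{1-p/2}$. At most $\eta^{-p}$ cells remain. They form clusters of diameter at most $L=L(R,\eta)$, at mutual distance greater than $R+1$, and these clusters do not interact. Since $p<2$, the squares of the $L^p$ norms on the clusters sum to at most $1$. So
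\begin{equation}\label{eq:loc}
n_X\le\sup\{Q_X(f,f):\|f\|_p\le1,\ \operatorname{diam}\supp f\le L\}+C_R\eta^{1-p/2}.
\end{equation}

If the injectivity radius at a point of $\supp f$ exceeds $L+R+1$, then $Q_X(f,f)$ equals $Q_\Hb$ of a lift of $f$. This has three consequences. First, $n_\Hb\le n_X$, since $X$ contains arbitrarily large embedded balls. Second, $n_{Y_\gamma}\le n_\Hb+C_R\eta^{1-p/2}$ for all but finitely many conjugacy classes of $\gamma$. Third, it remains only to consider a fixed $X$, equal to $\M$ or to one cylinder, and a sequence $f$ supported in a fixed compact subset of $X$.

Decompose the limit measure of $f$ into atoms, non-atomic measures on geodesics of $X$, and a rest that vanishes on every geodesic. Up to an arbitrarily small error in $L^p$, we keep the rest, finitely many atoms, and finitely many geodesics. On each of these geodesics we keep finitely many disjoint compact arcs that avoid its self-intersections. Write the result as $f_0+f_1+\dots+f_I$, where $f_0$ corresponds to the rest, the supports are disjoint, and the support of $f_i$ shrinks to its atom or its arcs for $i\ge1$.

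Lift each $f_i$ isometrically to a function $\tilde f_i$ supported in a fixed compact subset of $\Hb$. For a geodesic piece, lift all its arcs to the same geodesic $\sigma_i\subset\Hb$. Then
\begin{equation}\label{eq:sum}
Q_X(f_i,f_{i'})=\sum_\gamma Q_\Hb(\tilde f_i\circ\gamma,\tilde f_{i'}),
\end{equation}
a finite sum over the deck group of $X$. By Lemma \ref{lem:orth}, a term tends to zero unless $i=i'\ge1$ and $\gamma$ lies in the stabilizer $\Gamma_i$ of the lifted atom or of $\sigma_i$. This stabilizer is either trivial or generated by a primitive element. Let $X_i=\Gamma_i\bs\Hb$, and push $\tilde f_i$ down to a function $f_i^*$ on $X_i$, which has the same $L^p$ norm. Applying \eqref{eq:sum} on both $X$ and $X_i$ gives
\begin{equation}\label{eq:split}
Q_X\Big(\sum_if_i,\sum_if_i\Big)=\sum_{i\ge1}Q_{X_i}(f_i^*,f_i^*)+o(1),\qquad\sum_i\|f_i^*\|_p^2\le1.
\end{equation}
For $X=\M$, each $X_i$ is $\Hb$ or a cylinder $Y_\gamma$. So $n_\M\le\sup_\gamma n_{Y_\gamma}+o(1)$.

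For the reverse inequality, take $X=Y_\gamma$. A term of \eqref{eq:split} with $X_i=\Hb$ is at most $n_\M\|f_i\|_p^2$. The only other possible term belongs to the closed geodesic of $Y_\gamma$. Since $\gamma$ is primitive, this geodesic maps injectively to $\M$ except at finitely many points, and we may choose the arcs to avoid them. Then $f_i$ descends to $\M$ with the same norm. The stabilizer of $\sigma_i$ in $\Gamma$ is $\langle\gamma\rangle$, so \eqref{eq:sum} and Lemma \ref{lem:orth} show that $Q_\M$ and $Q_{Y_\gamma}$ agree on $f_i$ up to $o(1)$. Hence $n_{Y_\gamma}\le n_\M+o(1)$. Letting $\eta\to0$ proves \eqref{eq:goal}.\qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}
For $1/\la\le r\le1$, the operator $S[\varphi(\cdot/2r)-\varphi(\cdot/r)]$ has $L^2$ norm $O(r)$ and kernel $O(\la^{n/2}r^{-n/2})$. Its $L^p\to L^q$ norm is therefore
$$O\left(\la^{2\mu}(\la r)^{\frac2q-\frac n2(1-\frac2q)}\right),$$
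and the exponent of $\la r$ is negative because $q>q_c$. The part of $S_R$ coming from times $|t|\gtrsim1$ has norm $O_R(\la^{n(1/p-1/2)})=o(\la^{2\mu})$. With Theorem \ref{thm:exp}, this gives, for each fixed $K\ge1$,
$$\|dE_{P_\M}(\la)-S[\varphi(\la\,\cdot/K)]\|_{p\to q}\le(CK^{-c}+o(1))\la^{2\mu}.$$
The same dyadic sum gives the corresponding estimate in $\R^{n+1}$, at energy $1$.

Now dilate $\M$ by the factor $\la$. The kernel of $\la^{-n}S[\varphi(\la\,\cdot/K)]$ becomes a bounded function of the distance, supported in $[0,K]$. It converges uniformly to its Euclidean counterpart, because the rescaled spherical functions of $\Hb$ converge to those of $\R^{n+1}$. The argument for \eqref{eq:loc} reduces both quadratic forms to balls of bounded radius, on which the metrics converge. So the suprema of the forms converge. Let $K\to\infty$.\qed

\subsection{Proof of Corollary \ref{cor}}
The first assertion follows from Theorem \ref{thm:exp}, \eqref{eq:l2} and \eqref{eq:far}. For the second, Theorem \ref{thm:main}(i) reduces us to cylinders. Let $Y$ be a cylinder of length $\ell$.

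If $\ell\ge1$, then \eqref{eq:sogge} and the proof of \eqref{eq:cyl} give $N_Y(\la)\le C(n,p)\la^{2\mu}$. If $\ell<1$, let $Y'$ be the cover of degree $k=\lceil1/\ell\rceil$. Pulling back to $Y'$ commutes with the spectral measure, so $N_Y\le k^{1/p-1/q}N_{Y'}$. This proves the upper bound.

For $\ell_0\ge1$, the lower bound follows from $N_\Hb\gtrsim\la^{2\mu}$. Otherwise, take $\ell=\ell_0$ and $\la\in2\pi\ell^{-1}\Z$. Let $s$ be arclength along the closed geodesic of $Y$, and let $r$ be the distance to it. Put $f=e^{i\la s}\chi(\la^{1/2}r)$, where $\chi\in C_0^\infty(\R)$ equals $1$ near $0$. In Fermi coordinates one computes $\|(\Delta-\la^2)f\|_2\le C(n)\la\|f\|_2$. So half of the spectral mass of $f$ lies in an interval $|\tau-\la|\le C'(n)$. For some $\tau$ in this interval,
$$N_Y(\tau)\gtrsim\|f\|_2^2/\|f\|_p^2\asymp(\ell\la^{-n/2})^{1-2/p}=\ell^{1-2/p}\la^{2\mu},$$
with constants depending only on $n$ and $p$.\qed

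\end{document}
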